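\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\R}{\mathcal R}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\sg}{\mathrm{sp}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Curves with a differential of the second kind]{On the loci of curves that admit differentials of the second kind with prescribed singularities}
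\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this article is to determine, for every $g\geq3$, the divisors of $\Mb_g$ defined by the differentials of the second kind with $g-2$ zeros and any number of poles of given orders. We give a closed formula for their classes, prove that their non-hyperelliptic components have multiplicity one, and compute the class of each component. Castorena and Gendron had obtained the total class for the orders $(6;-2)$ in genus $3$. Over $\M_g$ our formula extends to every codimension. The main tools are the double ramification cycle and the multi-scale compactification.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\mu=(a_1,\dots,a_n;-b_1,\dots,-b_p)$ be a partition of $2g-2$ with $a_i\geq1$, $b_j\geq2$ and $p\geq0$. A meromorphic differential on a smooth complex curve is {\em of the second kind} if it has no residues. The pointed curves carrying such a differential with divisor $\sum a_iz_i-\sum b_jw_j$ form a locus $\R_g(\mu)\subset\M_{g,n+p}$ of dimension $2g-2+n$. For $p\leq1$ this is the usual projective stratum.

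Let $\pi$ be the map forgetting the marked points, and let $\Aut(\mu)$ be the group permuting the singularities of equal order. We study the cycle
\[D_g(\mu)=\frac{1}{|\Aut(\mu)|}\,\pi_*[\Rb_g(\mu)]\]
on the stack $\Mb_g$. Its codimension is $g-1-n$, so it is a divisor when $n=g-2$, whatever the number of poles.

For $p=0$ the classes of these divisors are due to Mullane \cite{Mul1}. Castorena and Gendron \cite{CG} treated the first meromorphic case and found
\begin{equation}\label{eq:CG}
D_3(6;-2)=17108\lambda-1792\delta_0-4396\delta_1\,,
\end{equation}
leaving open the study of the three components of this divisor. Some divisors of $\Mb_{g,n}$ defined by vanishing residues are computed in \cite{Mul2}, and there are recursive algorithms for the class of a given stratum \cite{Sau,Won}.

\smallskip
Our main result is a closed formula for all $g$ and $\mu$. Take variables $t_0,t_1,\dots$ and $s_2,s_3,\dots$, and define $x=x(y)$ by inverting
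\[y=x+\sum_{b\geq2}s_bx^{1-b}\,.\]
Every expression is expanded as a power series in the $s_b$ whose coefficients are Laurent series in $y$ over $\Lambda=\Q[t_0,t_1^{\pm1},t_2,\dots]$. A prime denotes $d/dy$. We write $F_+$ and $F_-$ for the parts of $F$ of non-negative and negative degree in $y$, and $\Res F$ for the coefficient of $y^{-1}$. Set
\[P_a=(x^ax')_+\,,\qquad W=\sum_{a\geq0}t_aP_a\,,\qquad \ell=\log x\,,\qquad S_k=W^{(k)}-\frac{\ell^{(k)}}{\ell'}\,W'\,.\]
Finally, $[\,\cdot\,]_\mu$ is the coefficient of $t_{a_1}\cdots t_{a_n}s_{b_1}\cdots s_{b_p}$.

\begin{theorem}\label{thm:class}
Let $g\geq3$ and $n=g-2$. The class of $D_g(\mu)$ in $\operatorname{Pic}(\Mb_g)\otimes\Q$ is $\alpha\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}\beta_i\delta_i$, where $\beta_0=(\alpha+\beta_1)/12$ and, for $i\geq1$,
\begin{align*}
\alpha&=\left[\Res\frac{3S_2^{g-2}S_4-5S_2^{g-3}S_3^2}{2W'}\right]_\mu,\\
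\beta_i&=\left[\Res\left(\frac{S_2^i}{W'}\Big(\frac{S_2^{g-i}}{W'}\Big)'_++\frac{i\,S_2^{g-1}S_2'}{2(W')^2}-\frac{i(g-i)\,S_2^{g-3}(S_2')^2}{2W'}\right)\right]_\mu.
\end{align*}
\end{theorem}

For $\mu=(6;-2)$ this gives $\alpha=17108$ and $\beta_1=940+100+3356=4396$, which is~\eqref{eq:CG}. With two poles we get for instance
\[D_3(8;-2,-2)=212868\lambda-22272\delta_0-54396\delta_1\,.\]
The coefficient $\alpha$ is computed in Section~\ref{sec:open}, and the boundary coefficients are obtained with test curves in Section~\ref{sec:boundary}.

\smallskip
A push-forward such as \eqref{eq:CG} counts each component of the image with the degree of the forgetful map. In Section~\ref{sec:comp} we determine these degrees, and hence the classes of the reduced loci. Let $\Hyp\subset\Mb_g$ be the closure of the hyperelliptic locus. We say that $\mu$ is {\em even} if all its entries are even.

\begin{theorem}\label{thm:comp}
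Let $g\geq3$, $n=g-2$ and $p\geq1$. As a cycle,
\[D_g(\mu)=\begin{cases}m\,\Hyp+D^++D^-&\text{if $\mu$ is even,}\\ m\,\Hyp+D&\text{otherwise,}\end{cases}\]
where $D$ and $D^+\neq D^-$ are prime divisors different from $\Hyp$, and $m=0$ for $g\geq4$. The divisors $D^+$ and $D^-$ come from the differentials of even and odd parity. The integer $m$ and the classes of $D^\pm$ are given explicitly by Theorem~\ref{thm:class} and Propositions~\ref{prop:spin} and~\ref{prop:hyp}.
\end{theorem}

\begin{cor}\label{cor:62}
We have $D_3(6;-2)=56\,\Hyp+D^++D^-$, where the prime divisors $D^\pm$ have classes
\[D^+=10332\lambda-1076\delta_0-2580\delta_1\,,\qquad D^-=6272\lambda-660\delta_0-1648\delta_1\,.\]
\end{cor}

The formula for $\alpha$ is the degree one part of a formula valid for any number of zeros. Define $r_1,r_2,\dots$ by
\begin{equation}\label{eq:rk}
\exp\Big(\sum_{k\geq1}r_k\psi^k\Big)=\Big\langle\exp\Big(-\sum_{k\geq3}\frac{S_k\eta^k}{k!\,\psi}\Big)\Big\rangle\,,
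\end{equation}
where the bracket replaces $\eta^{2j}$ by $(2j-1)!!\,(\psi/S_2)^j$ and odd powers of $\eta$ by $0$. Thus $r_1=5S_3^2/(24S_2^3)-S_4/(8S_2^2)$.

\begin{theorem}\label{thm:open}
For $g\geq2$ and every $\mu$, the class of $D_g(\mu)$ in the rational Chow ring of $\M_g$ is
\[\left[\Res\ \frac{S_2^g}{W'}\,\exp\Big(-\sum_{k\geq1}r_k\kappa_k\Big)\right]_\mu.\]
\end{theorem}

In codimension at least two we obtain neither the boundary terms in closed form nor the multiplicities of the components.

\section{Background}\label{sec:back}

In this section we collect the results that we use. All Chow groups have rational coefficients.

\subsection{The multi-scale differentials}\label{sec:msd}

Let $\bm\in\mathbb Z^n$ and $\bb=(b_1,\dots,b_p)$ with $b_j\geq2$. Let $\cH_g(\bm|\bb)\subset\M_{g,n+p}$ be the locus where $\sum m_iz_i-\sum b_jw_j$ is the divisor of a differential with no residue at the $w_j$. We call the $z_i$ {\em free} points and the $w_j$ {\em constrained} poles. A marked point of order $0$ counts as a zero. By period coordinates, this locus is empty or smooth of dimension
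\begin{equation}\label{eq:dim}
2g-3+n\ \text{ if some }m_i<0\,,\qquad 2g-2+n\ \text{ otherwise.}
\end{equation}

It has a smooth compactification by multi-scale differentials \cite{BCGGM}, \cite[Section~4]{CMZ}. A boundary divisor either has one horizontal node, whose smoothing parameter is a local equation, or is a component of the divisor $D_\Gamma$ of a two-level graph $\Gamma$. An edge $e$ of $\Gamma$ has a prong number $k_e\geq1$, and the orders at its upper and lower ends are $k_e-1$ and $-k_e-1$. The global residue condition says that, for each upper vertex without a free pole, the residues at the lower ends of its edges add up to zero. Put $L_\Gamma=\operatorname{lcm}(k_e)$, and let $\xi$ be the class of the tautological line bundle. We need the following facts from \cite{BCGGM} and \cite[Sections~4 and~8]{CMZ}. The relations in (c) go back to \cite{Sau}.
\begin{itemize}
\item[(a)] If $\varepsilon$ is a local equation of $D_\Gamma$, the node $e$ has smoothing parameter $\varepsilon^{L_\Gamma/k_e}$ up to a unit. For two edges there are $\gcd(k_1,k_2)$ classes of prong-matchings.
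\item[(b)] If $\Gamma$ has two vertices, the image of $L_\Gamma[D_\Gamma]$ in $\Mb_{g,n+p}$ is $\prod k_e/|\Aut\Gamma|$ times the push-forward, by the gluing map, of the product of the closed loci of the two vertices.
\item[(c)] Let $w$ be a free pole of order $b\geq2$ which is not the only free pole. Let $[\Res_w=0]$ be the class of the closure of the locus where $w$ has no residue. Then
\[(b-1)\psi_w=-\xi-\sum_{w\text{ lower}}L_\Gamma[D_\Gamma]=[\Res_w=0]+{\sum}'L_\Gamma[D_\Gamma]\,,\]
where $\sum'$ runs over the graphs in which $w$ is the only free pole of an upper vertex.
\end{itemize}

When all orders are even, the parity of a differential is that of $h^0$ of half its divisor. The superscript $\sg$ denotes the even part of a cycle minus its odd part.

\begin{theorem}[{\cite[Proposition~1.8]{BRZ}, \cite[Section~1]{KV}}]\label{thm:split}
In cohomology, the pull-back of $[\Rb_g(\mu)]$ to $\Mb_{i,I\cup\{o\}}\times\Mb_{g-i,J\cup\{o\}}$ is $\sum_{m\neq-1}[\Rb_i(\mu_I,m)]\times[\Rb_{g-i}(\mu_J,-2-m)]$. If $\mu$ is even, the same holds for the classes $[\Rb]^\sg$.
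\end{theorem}

A component is {\em hyperelliptic} if it consists of anti-invariant differentials on hyperelliptic curves.

\begin{theorem}[\cite{Boi,Lee,LW}]\label{thm:conn}
Suppose that $g\geq3$, that there is at least one pole and that no pole is simple. If all orders are even, then $\cH_g(\bm|\bb)$ has at most one non-hyperelliptic component of each parity. Otherwise it has at most one non-hyperelliptic component.
\end{theorem}

\subsection{The double ramification cycle}

Let $\cX\to\M_g$ be the universal curve. For $\bm\in\mathbb Z^N$ of sum $2g-2$, let $\mathsf d(\bm)$ be the pull-back to $\cX^N$ of the zero section of the universal Jacobian by $\omega_X(-\sum m_iz_i)$. Restricting $\mathsf d(\bm)$ to a diagonal adds the corresponding entries of $\bm$. The twisted double ramification cycle $\DR_g(\bm)$ is a class of codimension $g$ on $\Mb_{g,N}$. On the locus $\M_{g,N}^{\rm rt}$ of curves with rational tails, it is the pull-back of $\mathsf d(\bm)$ by the contraction $\rho\colon\M_{g,N}^{\rm rt}\to\cX^N$.

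Suppose that $\bm$ has a negative entry. A {\em star} is a stable graph with prong numbers $k_e\geq1$, one lower vertex called the {\em centre}, and any number of upper vertices. Each edge joins the centre to an upper vertex, and the centre carries all the free poles. Regarding the half-edges as free points, each vertex $v$ defines a locus $\cH_v$. With $\zeta_\Gamma$ the gluing map, set
\[\mathsf H_g(\bm|\bb)=\sum_{\text{stars }\Gamma}\frac{\prod k_e}{|\Aut\Gamma|}\,\zeta_{\Gamma*}\prod_v[\overline\cH_v]\,.\]
For $p=0$ this is the weighted cycle of \cite{FP}, and Holmes and Schmitt \cite{HS} proved the equality of cycles
\begin{equation}\label{eq:HS}
\DR_g(\bm)=\mathsf H_g(\bm|\emptyset)\,.
\end{equation}

\subsection{Formal series}\label{sec:formal}

Write $\dot y=dy/dx$. The substitution $y=y(x)$ preserves residues of $1$-forms. For $m<0$, the series $x^m$ and $x^mx'$ involve only negative powers of $y$. Hence every series $f$ satisfies
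\begin{equation}\label{eq:plus}
f_+=\sum_{a\geq0}f_aP_a\,,\qquad\text{where } f_a=[x^a](f\dot y)=\Res(x^{-a-1}f)\,.
\end{equation}
We denote by $\partial_f$ the derivative when $W$ varies in the direction $f$ and the $s_b$ are fixed. If $f=f_+$, then $\partial_f=\sum f_a\partial_{t_a}$. For $b\geq1$ put
\[\nabla_b=\partial_{s_b}+\partial_{(x^{1-b}W)'_+}\,,\qquad\text{with }\partial_{s_1}=0\,.\]
For $b\geq2$ we have $\partial_{s_b}x=-x^{1-b}x'$, and so
\begin{equation}\label{eq:dP}
\partial_{s_b}P_a=-(x^{1-b}P_a)'_+\,.
\end{equation}
Therefore $\nabla_bW=0$ for $b\geq2$. In other words, if $W=\sum c_ky^k$, then $\nabla_b$ is $\partial/\partial s_b$ in the coordinates $(c_k,s_b)$.

On the other hand $\nabla_1W=W'$, and {\em the kernel of $\nabla_1$ on $\Lambda[[s]]$ is $\Q[[s]]$}. Indeed, modulo the $s_b$ this derivation is $\sum(a+1)t_{a+1}\partial_{t_a}$. It kills no non-constant element of $\Lambda$, as one sees from the variable of largest index. It remains to apply this to a lowest monomial in the $s_b$ with non-constant coefficient.

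We will also use the formal Laplace expansion at a non-degenerate critical point of a function $S$. If $S_k$ are the derivatives of $S$ at this point, it reads
\begin{equation}\label{eq:laplace}
\int e^{-S/\psi}dy=\sqrt{2\pi\psi/S_2}\;e^{-S_0/\psi}\exp\Big(\sum r_k\psi^k\Big)\,,
\end{equation}
with the $r_k$ of \eqref{eq:rk}. It is compatible with integration by parts, changes of variable and differentiation in parameters.

\section{The locus of differentials of the second kind}\label{sec:star}

The aim of this section is to relate the loci $\R_g(\mu)$ to the double ramification cycle. We first add residue conditions to \eqref{eq:HS}.

\begin{prop}\label{prop:star}
If $\bm$ has a negative entry, then on $\Mb_{g,n+p}$ we have
\begin{equation}\label{eq:star}
\prod_{j=1}^p(b_j-1)\psi_{w_j}\cdot\DR_g(\bm,-\bb)=\mathsf H_g(\bm|\bb)\,.
\end{equation}
\end{prop}

\begin{proof}
We start from \eqref{eq:HS} and constrain the poles $w_j$ one at a time. Let $w$ be a free pole of order $b\geq2$ which is not the only one. It lies on the centre of each star, and we apply (c) to the centre. The term $[\Res_w=0]$ gives the stars in which $w$ is constrained and lies on the centre.

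Let $\Gamma$ occur in $\sum'$. If it has several upper vertices, their differentials can be rescaled independently, so $D_\Gamma$ pushes forward to zero. Suppose it has one upper vertex. This vertex contains the free pole $w$, so there is no global residue condition, and $D_\Gamma$ pushes forward to zero unless there is also a single lower vertex. In that case the upper differential is of the second kind and all the other free poles are below. By (b), these terms give the stars in which $w$ lies on an upper vertex. The coefficients agree, since this vertex is fixed by every automorphism of the star.
\end{proof}

We now push \eqref{eq:star} forward, using generating series which are exponential in the forgotten points. A constrained pole of order $b$ is counted with the factor $s_b$. A free point has {\em weight} $\sum\tau_mx^m$ if we sum over its order $m$ with the factor $\tau_m$.

Let $\cZ_g$ be the series of the classes $\pi_*[\Rb_g]$, the zeros having weight $T=\sum_{a\geq0}t_ax^a$. Thus $[\cZ_g]_\mu=D_g(\mu)$. For $g\geq1$, let $N_g(m)$ be the analogous series of degrees over $\M_{g,1}$, where we add and keep a point $o$ of order $m$. We put $\cN_g(\sum f_aP_a)=\sum f_aN_g(a)$.

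Let $\cA_g$ be the series of the push-forwards of the left side of \eqref{eq:star}, for all $\bm$, restricted to $\M_g$, the free points having weight $W\dot y$. Let $\cA_g^\bullet(f)$ be the analogous series of degrees over $\M_{g,1}$, where the kept point is free of weight $f\dot y$.

\begin{prop}\label{prop:rel}
Let $b\geq1$, $Q=x^{-b}x'$ and $f\in\Q[y]$. Then
\begin{align}
\nabla_b\cZ_g|_{\M_g}&=\partial_Q\cA_g\,,\label{eq:r1}\\
N_g(-b)+\cN_g\big((x^{1-b}W)'_+\big)&=\cA_g^\bullet(Q)\,,\label{eq:r2}\\
\nabla_b\cN_g(f)+\delta_{b,1}\,\cN_g(f')&=\partial_Q\cA_g^\bullet(f)\,.\label{eq:r3}
\end{align}
\end{prop}

\begin{proof}
On each right side there is a distinguished free pole $q$, of weight $Q\dot y=x^{-b}$, so Proposition~\ref{prop:star} applies. A star contributes only if one vertex has genus $g$ and the others are rational with zero-dimensional loci. We first prove \eqref{eq:r1}.

By \eqref{eq:dim}, a rational upper vertex has two free points: a zero of order $a$ and the node, of order $c$. If it has $p$ poles, its locus has $(p-1)!$ points for each solution of $\sum k_j=a+1$ with $1\leq k_j\leq b_j-1$, see \cite[Proposition~2.1]{CMSZ}. So the series $n(a,c)$ of these numbers satisfy
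\[\sum_{a,c\geq0}n(a,c)\,u^{-a-1}x^{-c-1}=-\log\frac{y(u)-y(x)}{u-x}\,.\]
Summing over such vertices amounts to applying $1+G$ to the weights on the centre, where $Gx^a=\sum_c(c+1)n(a,c)x^{-c-2}$ for $a\geq0$, and $Gx^m=0$ for $m<0$. Differentiate the last identity in $x$ and use $\sum_aP_a(y)u^{-a-1}=1/(y(u)-y)$. This gives $P_a\dot y=x^a-Gx^a$, hence
\[(1+G)(P_a\dot y)=x^a\,,\qquad(1+G)(W\dot y)=T\,.\]
Thus the stars whose centre has genus $g$ add up to the series in which the zeros have weight $T$ and $q$ is the only free pole. By the residue theorem this series is $\partial_{s_b}\cZ_g$.

Suppose now that the centre is rational. It has three free points: $q$, the node of order $-c-2$ leading to the vertex of genus $g$, and a point of weight $(1+G)(W\dot y)$. We count these centres by Proposition~\ref{prop:star} in genus $0$. Since $\int_{\Mb_{0,3+p}}\prod\psi_{w_j}=p!$ and $\sum(b_j-1)s_{b_j}x^{-b_j}$, summed over all $b_j\ge2$, equals $1-\dot y$, the count is
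\[[x^c]\big(x^{-b}\,W\dot y/\dot y\big)=[x^c](x^{-b}W)\,.\]
Multiplied by the prong number $c+1$, it becomes $[x^c]\frac{d}{dx}(x^{1-b}W)$. By \eqref{eq:plus}, this is the coefficient of $P_c$ in $(x^{1-b}W)'_+$. The vertex of genus $g$ carries no free pole, so its zeros have weight $T$ and it contributes $\partial_{t_c}\cZ_g$. This proves \eqref{eq:r1}.

Keeping the point $q$ in the same computation gives \eqref{eq:r2}. Finally, keep a point $o$ of weight $P_a\dot y$. There is one new case, in which $o$ provides the third free point of a rational centre. We obtain
\[\nabla_bN_g(a)+\cN_g\big((x^{1-b}P_a)'_+\big)=\partial_Q\cA_g^\bullet(P_a)\,.\]
Expanding $f$ in the $P_a$ and using \eqref{eq:dP} gives \eqref{eq:r3}.
\end{proof}

\section{The class of $D_g(\mu)$ in $\M_g$}\label{sec:open}

In this section we evaluate $\cA_g$ with Porteous formula and deduce Theorem~\ref{thm:open}. Let $K_i$ and $\Delta_{ij}$ be the canonical and diagonal classes on $\cX^N$. For a weight $u=\sum u_m(\psi)x^m$ put
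\[\mathcal E(u)=\sum_N\frac1{N!}\sum_{\bm\in\mathbb Z^N}\pi_*\Big(\mathsf d(\bm)\prod_iu_{m_i}(K_i)\Big)\,.\]
The next two lemmas remain valid, with the same proofs, when $W$ is deformed to first order in a direction $x^{-b}x'$.

\begin{lem}\label{lem:psi}
We have $\cA_g=\mathcal E(W-\psi\log\dot y)$ and $\cA_g^\bullet(f)=\Res(fS_2^g/\ell')$.
\end{lem}

\begin{proof}
Number the points so that the constrained poles are $n+1,\dots,N$. We claim that
\[\rho_*\prod_{j>n}\psi_j=\prod_{j>n}\Big(K_j+\sum_{i<j}\Delta_{ij}\Big)\,.\]
Indeed, in a product with $\psi_N$ the other $\psi_j$ can be replaced by their pull-backs from $\M^{\rm rt}_{g,N-1}$. The birational map $\M^{\rm rt}_{g,N}\to\M^{\rm rt}_{g,N-1}\times_{\M_g}\cX$ sends $\psi_N$ to $K_N+\sum\Delta_{iN}$, and the claim follows by induction.

The right side expands as a sum over increasing forests, and the points of each tree are merged. Put $\sigma=1-\dot y=\sum(b-1)s_bx^{-b}$. There are $r!$ trees formed by a free point and $r$ poles, so the weight of each free point is multiplied by $\sum\sigma^r=1/\dot y$. There are $(r-1)!$ trees formed by $r$ poles alone, each with a factor $K$. They give a point of weight $\psi\sum\sigma^r/r=-\psi\log\dot y$. This proves the first formula.

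The same reduction applies on a fixed pointed curve $(X,o)$ of genus $g\geq1$. The points with a factor $K$ contribute $\dot y^{2-2g}$. There must be exactly $g$ other forgotten points, and their Abel--Jacobi map has degree $g!\prod m_i^2$. Hence
\[\cA_g^\bullet(f)=[x^{2g-2}]\Big(f\,\dot y^{2-2g}\big((x\tfrac{d}{dx})^2W\big)^g\Big)\,.\]
We conclude using $x\dot y=1/\ell'$, $(x\frac d{dx})^2W=S_2/(\ell')^2$ and $dx/x=\ell'dy$.
\end{proof}

Let $h$ be a new variable. The critical point of $W-h\ell$ is given by $h=W'/\ell'$, and the derivatives of order $k\geq2$ at this point are the $S_k$. Expand also in the $t_a$ with $a\neq1$. Then $h=t_1y+\cdots$ is an invertible substitution, and $dh/h=S_2\,dy/W'$. We regard
\[\Omega=S_2^{g-1}\exp\Big(-\sum r_k\kappa_k\Big)\]
as a function of $h$.

\begin{lem}\label{lem:porteous}
For $g\geq2$ we have $\cA_g=\Res_h\Omega\,dh$.
\end{lem}

\begin{proof}
Write $W-\psi\log\dot y=t_1x+v$. Consider $N$ points of weight $v$, with orders $\bm$ of sum $M$. They come with $d=2g-2-M$ simple zeros of weight $t_1x$. Let $\mathcal L=\omega(-\sum m_iz_i)$ on the universal curve over $\cX^N$. By Porteous formula for the Abel map of the $d$-th symmetric power \cite[Section~14.4]{Ful}, forgetting the simple zeros sends $\mathsf d(\bm,1^d)/d!$ to $c_{g-d}(-R\pi_*\mathcal L)$. If $d<0$ this Chern class vanishes, because $-R\pi_*\mathcal L$ is then a bundle of rank $g-1-d$. So we may sum over all $\bm$.

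For a virtual bundle $V$ of rank $r$ let $e_h(V)=\sum c_i(V)h^{r-i}$. Our Chern class is the residue in $h$ of $e_h(-R\pi_*\mathcal L)$. Removing the points one by one, we find
\[e_h(-R\pi_*\mathcal L)=\frac{h\,E_\bm}{e_h(\mathbb E)}\,,\qquad E_\bm=\prod_{i=1}^N\prod_{j=1}^{m_i}\Big(h+jK_i-\sum_{k<i}m_k\Delta_{ki}\Big)\,.\]
Here $\mathbb E$ is the Hodge bundle, and $\prod_{j=1}^m$ means $1/\prod_{j=m+1}^0$ for $m<0$. Hence
\begin{equation}\label{eq:AB}
\cA_g=\Res_h\frac{h\,t_1^{2g-2}}{e_h(\mathbb E)}\,\mathcal B\,dh\,,\qquad\mathcal B=\sum_{N,\bm}\frac{t_1^{-M}}{N!}\pi_*\Big(E_\bm\prod v_{m_i}(K_i)\Big)\,.
\end{equation}

We compute $\mathcal B$ by the exponential formula, as in \cite{PP}. The diagonals in a monomial of $E_\bm$ define a partition of the points. If we set to zero all diagonals between the blocks of a partition, $E_\bm$ becomes the product of the corresponding expressions for the blocks. So $\log\mathcal B$ is the contribution of the connected monomials. By the relations $\Delta_{ij}^2=-K_i\Delta_{ij}$ and $K_i\Delta_{ij}=K_j\Delta_{ij}$, a connected monomial on $N$ points equals the small diagonal, times $(-\psi)^{1-N}$, times its value at $K_i=\psi$, $\Delta_{ij}=-\psi$. Under this substitution $E_\bm$ becomes $\prod_{j=1}^M(h+j\psi)$. Therefore
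\[\mathcal B=\exp\pi_*(-\psi\log\Psi)\,,\qquad\Psi=\sum_M\,t_1^{-M}\prod_{j=1}^M(h+j\psi)\cdot[x^M]e^{-v/\psi}\,,\]
where $\pi_*\psi^{k+1}=\kappa_k$ and $\pi_*1=0$.

Let $S^0=t_1x-h\log x$. Integration by parts shows that the factor in front of $[x^M]$ is $\int x^Me^{-S^0/\psi}dx\big/\int e^{-S^0/\psi}dx$. Since $e^{-(S^0+v)/\psi}dx=e^{-(W-h\ell)/\psi}dy$, we get
\[\Psi=\int e^{-(W-h\ell)/\psi}dy\Big/\int e^{-S^0/\psi}dx\,.\]
We apply \eqref{eq:laplace} to both integrals. For $S^0$ the second derivative is $t_1^2/h$, and Stirling's formula gives
\[\sum r_k^0\psi^k=\sum_{k\geq1}\frac{B_{2k}}{2k(2k-1)}\Big(\frac\psi h\Big)^{2k-1}.\]
By Mumford's formula \cite{Mum}, it follows that $\exp(\sum r_k^0\kappa_k)=h^{-g}e_h(\mathbb E)$. As $\kappa_0=2g-2$, we obtain $\mathcal B=\Omega\,(t_1^2/h)^{1-g}h^{-g}e_h(\mathbb E)$. Substituting in \eqref{eq:AB} ends the proof.
\end{proof}

To recover $\cZ_g$ we use an auxiliary simple pole, as is done for the holomorphic strata in the appendix of \cite{FP}.

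\begin{proof}[Proof of Theorem~\ref{thm:open}]
We must show that $\cZ_g|_{\M_g}=\Res_h\Omega\,dh/h$. For fixed $h$, varying $W$ in the direction $f$ moves the critical point by $-f'/S_2$, so
\[\partial_fS_k=f^{(k)}-f'S_{k+1}/S_2\,.\]
This vanishes for $f=W'-h\ell'$. Hence $\nabla_1\Omega=h\,\partial_{\ell'}\Omega$. By Lemma~\ref{lem:porteous}, and by \eqref{eq:r1} with $b=1$ and $Q=\ell'$,
\[\nabla_1\Res_h\Omega\,\frac{dh}h=\partial_{\ell'}\cA_g=\nabla_1\cZ_g|_{\M_g}\,.\]
By Section~\ref{sec:formal}, the two series differ by a series in the $s_b$ alone. Give $t_a$, $s_b$ and $y$ the degrees $a$, $-b$ and $-1$. Both series are homogeneous of degree $2g-2>0$, so they are equal.
\end{proof}

Since $\kappa_1=12\lambda$ on $\M_g$, the part of codimension one gives the coefficient $\alpha$ of Theorem~\ref{thm:class}.

\section{Class of the divisor $D_g(\mu)$ in $\Mb_g$}\label{sec:boundary}

In this section we finish the proof of Theorem~\ref{thm:class}. We first count differentials on a general pointed curve, and then use these numbers in the method of test curves.

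\subsection{Some enumerative problems}

Put $\gamma=-\ell''/\ell'$, so that $S_2=W''+\gamma W'$. The series
\[F_g=\frac{S_2^g-(W'')^g}{W'}\]
is a polynomial in $W'$, $W''$ and $\gamma$, and it has the same polar part as $S_2^g/W'$. By Theorem~\ref{thm:open}, the part of codimension zero of $\cZ_g$ is
\begin{equation}\label{eq:Z}
Z_g=\Res\big(S_2^g/W'\big)=\Res F_g\,.
\end{equation}

\begin{prop}\label{prop:count}
Let $g\geq1$ and $v_g=(F_g)_-$. For $a\geq0$ and $b\geq2$,
\[N_g(a)=\Res(P_av_g)\,,\qquad N_g(-b)=\Res\big(x^{1-b}(S_2^g+Wv_g')\big)\,.\]
\end{prop}

\begin{proof}
We have $\partial_{\ell'}S_2=-\gamma'\ell'$. So \eqref{eq:r3} and Lemma~\ref{lem:psi} give, for $f\in\Q[y]$,
\[\nabla_1\cN_g(f)+\cN_g(f')=-g\Res(f\gamma'S_2^{g-1})\,.\]
Since $\nabla_1F_g=F_g'-g\gamma'S_2^{g-1}$, the functional $\Res(fF_g)$ satisfies the same equation. The difference $E$ of the two functionals thus satisfies $\nabla_1E(f)+E(f')=0$. Moreover $E(f)$ is polynomial and homogeneous of degree $g-1$ in the $t_a$. For $g\geq2$, induction on $\deg f$ shows that $E(f)$ is killed by $\nabla_1$, hence vanishes. For $g=1$ we have $\nabla_1E(f)=0$, so $E(f')=0$ for all $f$. This proves the first formula. The second follows from \eqref{eq:r2} and Lemma~\ref{lem:psi} by an integration by parts.
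\end{proof}

For example, these formulas give the degrees $7$ of $\R_1(6;-2,-2,-2)$ and $644$ of $\R_2(6;-2,-2)$, with unordered poles, found in \cite{CG}. In genus one the general count is due to Lee and Tahar \cite{LT}.

\begin{lem}\label{lem:der}
Let $A$ and $v=v_-$ be two series. The derivation
\[\cV_{A,v}=\sum_{a\geq0}\Res(P_av)\,\partial_{s_{a+2}}+\sum_{a\geq0}\Res\big(x^{-a-1}(A+Wv')\big)\,\partial_{t_a}\]
sends $\ell$ to $-v\ell'$ and $W$ to $(A-vW')_+$.
\end{lem}

\begin{proof}
The number $\Res(P_av)=\Res(x^ax'v)$ is the coefficient of $x^{-a-1}$ in $v$. So the derivation sends the series $y(x)$ to $v$, and hence $x(y)$ to $-vx'$. This gives the formula for $\ell$. Now $W=(T(x)x')_+$. The variation of $x$ contributes $-(vTx')'_+=-(vW)'_+$, and by \eqref{eq:plus} the variation of the $t_a$ contributes $(A+Wv')_+$.
\end{proof}

\subsection{The class in the Picard group of $\Mb_g$}

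Let $\cZ_g^\bullet(m)$ be the series of the push-forwards to $\Mb_{g,1}$ of the loci $\Rb_g$, the kept point having order $m$. Its part of codimension zero is $N_g(m)$. By Theorem~\ref{thm:split}, for $i+j=g$ the pull-back of $\cZ_g$ to $\Mb_{i,1}\times\Mb_{j,1}$ is
\begin{equation}\label{eq:split}
\sum_{m\neq-1}\cZ_i^\bullet(m)\times\cZ_j^\bullet(-2-m)\,.
\end{equation}
We use two standard test curves, see \cite[Section~3.F]{HM}.

\smallskip
\paragraph{\bf First curve.}
Attach a pencil of plane cubics to a fixed pointed curve of genus $g-1$. The degrees of $\lambda$, $\delta_0$ and $\delta_1$ are $1$, $12$ and $-1$. By \eqref{eq:dim}, every locus $\R_1$ has positive dimension, so $\cZ_1^\bullet(m)$ has no part of codimension one. By \eqref{eq:split} we get
\begin{equation}\label{eq:first}
\alpha-12\beta_0+\beta_1=0\,.
\end{equation}

\smallskip
\paragraph{\bf Second curve.}
Let $1\leq i\leq g/2$ and $j=g-i\geq2$. Attach a fixed pointed curve of genus $i$ at a moving point of a fixed curve of genus $j$. Then $\delta_i$ has degree $2-2j$, and the other generators have degree $0$. The degree of $\cZ_j^\bullet(m)$ on a fibre of $\Mb_{j,1}\to\Mb_j$ is $\partial_{t_m}Z_j$ for $m\geq0$ and $\partial_{s_{-m}}Z_j$ for $m\leq-2$. So \eqref{eq:split} gives
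\begin{equation}\label{eq:second}
(2j-2)\beta_i=[\cV_iZ_j]_\mu\,,\qquad\cV_i=\sum_{a\geq0}\big(N_i(a)\,\partial_{s_{a+2}}+N_i(-a-2)\,\partial_{t_a}\big)\,.
\end{equation}

\smallskip
\paragraph{\bf Conclusion.}
By Proposition~\ref{prop:count}, $\cV_i=\cV_{A,v}$ with $A=S_2^i$ and $v=v_i$. The series $A-vW'$ has no polar part, so Lemma~\ref{lem:der} gives
\begin{equation}\label{eq:VW}
\cV_i\ell=-v\ell'\,,\qquad\cV_iW=A-vW'=(W'')^i+W'(F_i)_+\,.
\end{equation}
We apply this to $\Phi=S_2^j/W'$, splitting the variation of $(W,\ell)$ in two.

The variation $(-vW',-v\ell')$ is an infinitesimal change of the coordinate $y$. Under it $W'$ transforms as a $1$-form and $S_2=\ell'(W'/\ell')'$ as a quadratic differential. So $\Phi$ varies by $-v\Phi'-(2j-1)v'\Phi$, whose residue is
\[(2j-2)\Res(v\Phi')=(2j-2)\Res\Big(\frac{S_2^i}{W'}\,\Phi'_+\Big)\,.\]
The variation $(A,0)$ contributes, after an integration by parts,
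\[\Res\Big(\frac{jS_2^{j-1}(A''+\gamma A')}{W'}-\frac{S_2^jA'}{(W')^2}\Big)=(j-1)\Res A'\Big(\frac{S_2^j}{(W')^2}-\frac{jS_2^{j-2}S_2'}{W'}\Big)\,.\]
By \eqref{eq:Z} and \eqref{eq:second}, adding the two contributions and dividing by $2j-2$ gives the formula for $\beta_i$. Together with \eqref{eq:first}, this proves Theorem~\ref{thm:class}.\qed

\section{The irreducible components}\label{sec:comp}

In this section we prove Theorem~\ref{thm:comp}. We separate the two parities, show that the non-hyperelliptic components have multiplicity one, and finally count the hyperelliptic differentials in genus $3$.

\subsection{The parity}

Here all the variables $t_a$ and $s_b$ of odd index are set to zero. This is allowed because $\cZ_g$, $N_g$ and $F_g$ are polynomial in $t_1$. Then $W=c_0+c_2y^2+c_4y^4+\cdots$, and we put
\[\nu_k=\frac{4^k-1}2\,,\qquad e_k=[y^1]F_k+12k\,(2c_2)^{k-2}c_4\,.\]

\begin{prop}\label{prop:spin}
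Let $\mu$ be even with $n=g-2\geq1$. Then
\[D_g(\mu)^\sg=2^{-g}D_g(\mu)-\Big(\tilde\alpha\lambda-\sum\tilde\beta_i\delta_i\Big)\,,\]
where $\tilde\beta_0=(\tilde\alpha+\tilde\beta_1)/12$ and, for $i\geq1$ and $j=g-i$,
\[\tilde\alpha=\big[9\nu_gc_2^{g-3}c_4\big]_\mu\,,\qquad\tilde\beta_i=\big[2^{-i}\nu_jc_2^{j-1}e_i+2^{-j}\nu_ic_2^{i-1}e_j+2\nu_i\nu_jc_2^{g-3}c_4\big]_\mu\,.\]
\end{prop}

\begin{proof}
Let $Y\subset\M_{g,N}^{\rm rt}$ be the preimage of the zero section of the Jacobian. The parity is locally constant on $Y$. Since \eqref{eq:HS} is an equality of cycles, the proof of Proposition~\ref{prop:star} takes place in the Chow group of $Y$ and holds for each parity.

After an \'etale base change, $Y$ is the disjoint union, over the theta characteristics $\theta$, of the loci where $\theta(-\sum\frac{m_i}2z_i)$ is trivial. Each has class $4^{-g}\DR_g$, because $[2]^*[0]=4^g[0]$ on an abelian scheme \cite{DM}. Hence $\DR_g^\sg=2^{-g}\DR_g$ on $\M_{g,N}^{\rm rt}$. So for even $b$, Proposition~\ref{prop:rel} holds for the signed series, with right sides multiplied by $2^{-g}$.

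It follows that $(\cZ_g^\sg-2^{-g}\cZ_g)|_{\M_g}$ and $\cN_g^\sg(f)-2^{-g}\cN_g(f)$, for $f\in\Q[y^2]$, are killed by these $\nabla_b$. They depend only on the $c_k$, so they are determined by the holomorphic strata.

In codimension zero only the $2^{g-1}(2^g-1)$ odd theta characteristics contribute, the kept point having order $0$. Therefore
\begin{equation}\label{eq:sp}
Z_g^\sg=2^{-g}Z_g-\nu_gc_2^{g-1}\,,\qquad\cN_g^\sg(f)=2^{-g}\cN_g(f)-\nu_gc_2^{g-1}f(0)\,.
\end{equation}
In codimension one only $(4,2^{g-3})$ contributes. On $\M_g$ its odd part has class $(g+8)2^{g-1}(2^g-1)\lambda$ by \cite{FV}. Its even part is supported on the theta-null divisor, of class $2^{g-3}(2^g+1)\lambda$, whose general member has a single half-canonical pencil, without base points \cite{Tei}. The multiplicity is the number $4g-4$ of ramification points of this pencil; more degenerate fibres are excluded by \eqref{eq:dim}. So the correction term is $\nu_g\big((g-1)-(g+8)\big)c_2^{g-3}c_4\lambda$, which gives $\tilde\alpha$.

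By Theorem~\ref{thm:split}, Equations \eqref{eq:first} and \eqref{eq:second} hold with signs. By \eqref{eq:sp} and the signed form of \eqref{eq:r2}, the derivation $\cV_i$ is replaced by $2^{-i}\cV_i-\nu_ic_2^{i-1}\mathcal U$, where $\mathcal U=\cV_{0,1/y}$. Thus
\[(2j-2)\beta_i^\sg=\big[(2^{-i}\cV_i-\nu_ic_2^{i-1}\mathcal U)(2^{-j}Z_j-\nu_jc_2^{j-1})\big]_\mu\,.\]
Equation \eqref{eq:VW} gives $\cV_ic_2=2c_2e_i$. By Lemma~\ref{lem:der}, $\mathcal U$ is the variation $(-vW',-v\ell')$ with $v=1/y$. So $\mathcal Uc_2=-4c_4$ and
\[\mathcal UF_j=-vF_j'-(2j-1)v'F_j+jv''(W'')^{j-1}\,,\]
whence $\mathcal UZ_j=(2j-2)e_j$. Expanding the product gives $\tilde\beta_i$.
\end{proof}

\subsection{The degree of the forgetful map}

We will recover the differential from one branch of the divisor along $\Delta_0$. The first lemma provides the components that we need in genus $g-1$.

\begin{lem}\label{lem:dom}
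Let $\ba$ consist of $h-1$ positive integers, and suppose that the orders below add up to $2h-2$.
\begin{enumerate}
\item If $h\geq2$ and $\bb\neq\emptyset$, some component of $\R_h(\ba;-\bb)$ dominates $\M_h$.
\item If $h\geq3$ and $l_1,l_2\geq2$, some component of $\cH_h(\ba,-l_1,-l_2|\bb)$ dominates $\M_{h,1}$, the kept point being the pole of order $l_2$.
\end{enumerate}
If all orders are even, the component can be chosen of either parity.
\end{lem}

\begin{proof}
Assume $a_1\leq\dots\leq a_{h-1}$, and take a general chain of elliptic curves $E_0,\dots,E_{h-1}$. In case (2), put the pole of order $l_2$ at a general point of $E_1$. Put all the other poles on $E_0$, and let $d_0$ be the sum of their orders. Put $z_i$ on $E_i$, and set $d_i=\sum_{j>i}(a_j-2)$ for $1\leq i\leq h-2$. These numbers are positive since $\sum(a_j-2)>0$. At the node between $E_i$ and $E_{i+1}$ we prescribe the orders $d_i$ and $-d_i-2$.

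On $E_0$ there is a differential of the second kind with these orders \cite[Theorem~1.4]{LT}. On $E_1,\dots,E_{h-2}$ the equation for $z_i$ in the group law has solutions, and by generality they avoid the other special points. On $E_{h-1}$ we take for $z_{h-1}$ a non-zero $a_{h-1}$-torsion point, the node being the origin. In the even case $a_{h-1}\geq4$, and the points of order $a_{h-1}$ and $a_{h-1}/2$ give opposite parities.

The global residue condition holds: in case (1) there are no residues, and in case (2) the top component $E_0$ has a free pole. So we have a boundary stratum which dominates the locus of chains. The smoothing parameters of the nodes are transverse coordinates to both loci, hence the adjacent component is dominant.
\end{proof}

\begin{lem}\label{lem:branch}
Let $n=g-2$. Consider a general point of a boundary divisor of $\R_g(\mu)$ of the following form. The upper level is a curve $(X,\omega_X)$ of genus $g-1$. The lower level is a rational bridge, attached at $q_1,q_2\in X$ with coprime prong numbers $k_1\leq k_2$, whose only marked point is a zero of order $a=k_1+k_2\geq3$.
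\begin{enumerate}
\item If $k_1\geq2$, the map to $\Mb_g$ is not an immersion at this point.
\item If $k_1=1$ and $X$ is general in $\M_{g-1}$, it is an immersion. The image germ $\Sigma$ meets $\Delta_0$ with multiplicity $a$, and it determines $\omega_X$ up to a scalar.
\end{enumerate}
\end{lem}

\begin{proof}
Contract the bridge. Near the node the family is $v_1v_2=u$, where $v_i$ is a coordinate at $q_i$ and $u$ is an equation of $\Delta_0$. The zero lies at $v_2=z$. By (a), the functions $z$ and $u/z$ equal $\varepsilon^{k_1}$ and $\varepsilon^{k_2}$ up to units, so $z^a/u^{k_1}$ is a unit. Write the differential, scaled so as to converge to $\omega_X$, as
\begin{equation}\label{eq:neck}
\omega=\phi\,\frac{(v_2-z)^a}{v_2^{k_1+1}}\,dv_2=\pm\phi\,\frac{z^a}{u^{k_1}}\,\frac{(v_1-u/z)^a}{v_1^{k_2+1}}\,dv_1\,.
\end{equation}
The function $\phi$ has no zeros or poles on the smooth fibres, nor along the two branches over $\varepsilon=0$. The total space is normal, so $\phi$ is a unit.

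Modulo $\varepsilon^2$ we have $u=0$, and we can normalise the node. If $k_1\geq2$, then also $z=u/z=0$. By \eqref{eq:neck} we get a first order deformation of $(X,q_1,q_2,\omega_X)$ inside its own locus. So $\partial_\varepsilon$ has the same image as a vector tangent to the boundary divisor, which proves (1).

Let $k_1=1$. Then $q_1$ is an arbitrary regular point of $\omega_X$, and the locus of $(X,\omega_X)$, of dimension $3g-6$, is \'etale over $\M_{g-1}$ at $X$. So the zero of order $a-2$ is locally a function $o(X)$. The boundary divisor is locally embedded in $\Delta_0$ as $B=\{q_2=o(X)\}$. Choose $v_2$ independent of $q_1$ along $\Delta_0$, and let $\zeta$ be a local function on $\Mb_g$ which extends $v_2(o(X))$.

Modulo $\varepsilon^2$ we have $u/z=0$ and
\[(v_2-z)^av_2^{-2}=\Big(v_2-\frac{a}{a-2}\,z\Big)^{a-2}.\]
So we again get a deformation of $(X,\omega_X)$ inside its locus, and $\zeta\equiv\frac a{a-2}z$. Hence the map is an immersion, and $u/\zeta^a$ is a unit on $\Sigma$. Finally, along $B$ the value of $\phi$ at the node is the leading coefficient of $\omega_X$ at $q_2$, which does not depend on $q_1$. By \eqref{eq:neck}, for fixed $X$ the $1$-form
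\[q_1\longmapsto\frac{\zeta^a}u\Big|_\Sigma\,dv_1\]
is therefore a non-zero constant multiple of $\omega_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $a=a_1$ be the largest order of a zero. Since $\sum a_i>2n$, we have $a\geq3$. By Lemma~\ref{lem:dom}(1), choose a component of $\R_{g-1}(a-2,a_2,\dots,a_n;-\bb)$ which dominates $\M_{g-1}$. Attach a bridge as in Lemma~\ref{lem:branch}(2); the global residue condition follows from the residue theorem. We obtain a boundary divisor of a component $\mathcal C$ of $\R_g(\mu)$. The closure of the image of $\mathcal C$ is a divisor $D$, and $D\neq\Hyp$ since $q_1$ is general.

If $\mu$ is even, then $\mathcal C$ has the parity of $\omega_X$. Indeed, the vanishing cycle has winding number $\pm1$, so the new handle does not change the Arf invariant \cite{KZ}. By Theorem~\ref{thm:conn}, every non-hyperelliptic component arises in this way and is preserved by $\Aut(\mu)$.

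The branch $\Sigma$ at a general point of $B$ defines a point $\beta$ of the normalisation of $D$. Consider a preimage of $\beta$ in the compactification of any component of $\R_g(\mu)$ with image $D$. It is a general point of a boundary divisor which is generically finite over $B$. The order of $u$ along this divisor is $ea$, where $e$ is the ramification index over $\Sigma$. In particular the divisor is not horizontal.

Its graph has only one upper vertex, since otherwise rescaling would contract it. The global residue condition is then automatic, so for the same reason there is only one lower vertex. Hence the curve consists of $X$ and a rational bridge with a zero-dimensional locus. Let $J$ be the set of poles on the bridge. By (a),
\begin{equation}\label{eq:ram}
ea=\frac{k_1+k_2}{\gcd(k_1,k_2)}\,.
\end{equation}

Suppose that the bridge is the upper level. By \eqref{eq:dim} it has no marked zero, so $k_1+k_2=\sum_Jb_j$. For $g=3$ this is smaller than $a$, contradicting \eqref{eq:ram}. For $g\geq4$ the lower level is a component of $\cH_{g-1}(\ba,-k_1-1,-k_2-1|\bb')$, where $\bb'$ lists the poles outside $J$, and it maps onto $B$. It dominates $\M_{g-1}$, so it is not hyperelliptic. By Theorem~\ref{thm:conn} and Lemma~\ref{lem:dom}(2), it dominates $\M_{g-1,1}$ through $q_2$. This is impossible, since $q_2=o(X)$ on $B$.

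So the bridge is the lower level. By \eqref{eq:dim} it has a single zero, of order $a_i$, and $k_1+k_2=a_i-\sum_Jb_j\leq a$. Then \eqref{eq:ram} forces $J=\emptyset$, $a_i=a$, $\gcd(k_1,k_2)=1$ and $e=1$. The map is thus an immersion, and by Lemma~\ref{lem:branch}(1) one prong number is $1$. The corresponding point moves freely on $X$, so it is $q_1$. By Lemma~\ref{lem:branch}(2), the upper differential is a multiple of $\omega_X$, and by (a) the prong-matching is unique.

Therefore the preimages of $\beta$ form a single $\Aut(\mu)$-orbit, which lies in the closure of $\mathcal C$, and the map is unramified at these points. The nodal curve has no automorphisms, so the orbit is free. Hence $\mathcal C\to D$ has degree $|\Aut(\mu)|$, and no other component has image $D$. The remaining components are hyperelliptic, and for $g\geq4$ they push forward to zero.
\end{proof}

\subsection{The hyperelliptic components in genus $3$}

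Let $g=3$ and $\mu=(a;-\bb)$. The multiplicity $m$ is the number, up to scalars, of anti-invariant differentials of the second kind of type $\mu$ on a general hyperelliptic curve. The zero of such a differential is a Weierstrass point. Some poles of even order may be other Weierstrass points, and the remaining poles form conjugate pairs.

\begin{prop}\label{prop:hyp}
Fix the orders at the eight Weierstrass points, and suppose that the remaining poles form $r$ pairs of orders $d_1,\dots,d_r$. The number of corresponding differentials is
\[\frac{(r+5)!}{5!\,|\Aut(d_1,\dots,d_r)|}\prod_{j=1}^r(d_j-1)\,,\]
and $m$ is the sum of these numbers over all choices. If $\mu$ is even, the parity is even exactly when the number of Weierstrass points of order congruent to $2$ modulo $4$ is a multiple of $4$.
\end{prop}

\begin{proof}
The differential is determined up to a scalar by the images $u_1,\dots,u_r\in\mathbb P^1$ of the pairs, and it has no residue at a Weierstrass point. It descends to a two-valued form on $\mathbb P^1$. The ratio of the residue to the leading coefficient at $u_j$ extends to a section, over $\Mb_{0,8+r}$, of the $(d_j-1)$-th power of the cotangent line at $u_j$.

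On a general fibre of $\Mb_{0,8+r}\to\Mb_{0,8}$ these $r$ sections have no common zero in the boundary. Otherwise, take an end component with at most one branch point. This component, or its double cover, would be a rational curve with a differential of the second kind having one zero and at least two poles, contrary to \eqref{eq:dim}. In the interior the residues are period coordinates, so the common zeros on a general fibre are reduced. Their number is $\prod(d_j-1)$ times the degree of $\prod\psi_{u_j}$ on the fibre, which is $6\cdot7\cdots(r+5)$.

The theta characteristic is the sum of the Weierstrass points of order $2$ modulo $4$ and of a multiple of the $g^1_2$. It is odd exactly when there are $2$ or $6$ such points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:62}]
For $\mu=(6;-2)$ we have $[c_4]_\mu=-5$, $[c_2e_1]_\mu=-30$ and $[e_2]_\mu=28$. Proposition~\ref{prop:spin} gives
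\[D_3(6;-2)^\sg=3556\lambda-360\delta_0-764\delta_1\,.\]
By Proposition~\ref{prop:hyp} there are $56$ hyperelliptic differentials, all odd. The result follows from \eqref{eq:CG} and from the class $9\lambda-\delta_0-3\delta_1$ of $\Hyp$.
\end{proof}

In particular the coefficient of $\delta_1$ in $D^++D^-$ is $-4228$. This corrects the value $-3750$ printed in the last corollary of the arXiv version of \cite{CG}.

\end{document}
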